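\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setenumerate[1]{label={\alph*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\D}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Hch}{H^{\mathrm{ch}}}
\newcommand{\DHP}{\mathbb{HP}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\res}{res}
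\DeclareMathOperator{\zhu}{Zhu}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{ }

\begin{document}

\begin{center}
{\LARGE \bf Derived Poisson homology and finiteness of chiral homology of elliptic curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

\noindent
\textbf{Abstract.} We construct a spectral sequence converging to the chiral homology of a smooth elliptic curve with coefficients in a vertex algebra $V$. Its first page is the Poisson homology of a derived version of the Zhu Poisson algebra. We prove that chiral homology is finite dimensional in every degree if $V$ is conformal and quasi-lisse and $\C^\times$ acts freely on its associated variety away from the vertex. Nothing is assumed about the relations of $V$. The result covers all quasi-lisse affine vertex algebras of noncritical level, and we extend it to their Drinfeld-Sokolov reductions.

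\vspace*{3mm}

{\footnotesize\texttt{MSC Identifiers: 17B69; 14H52; 17B63; 18G40}}

\vspace*{8mm}

\section{Introduction}

\begin{nolabel}
Let $E$ be a smooth complex elliptic curve. A vertex algebra $V$ determines a translation invariant chiral algebra $\CA_V$ on $E$, and hence the chiral homology groups $\Hch_n(E,\CA_V)$ of Beilinson and Drinfeld \cite{BD}. In degree $0$ one obtains the coinvariants, whose dual is the space of one point functions on the torus. Finite dimensionality of this space underlies the modular differential equations satisfied by characters, and it is natural to ask when the higher groups are finite dimensional too.
\end{nolabel}

\begin{nolabel}
Degree $0$ is governed by the Poisson algebra $R_V=V/V_{(-2)}V$. Zhu proved finite dimensionality when $\dim R_V<\infty$ \cite{Zhu}. Arakawa and Kawasetsu \cite{AK}, using a theorem of Etingof and Schedler \cite{ES}, extended this to \emph{quasi-lisse} vertex algebras, those for which $X_V=\Spec R_V$ has finitely many symplectic leaves. A version twisted by line bundles is given in \cite{AEL}.
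\end{nolabel}

\begin{nolabel}
Higher degrees were taken up by van Ekeren and Heluani \cite{EH21,EH1,EH23}. In \cite{EH1} they show that $\Hch_1(E,\CA_V)$ is finite dimensional under two hypotheses: the Poisson homology $\HP_1(R_V)$ is finite dimensional, and the kernel of the surjection $JR_V\to\gr V$ from the arc algebra is finitely generated as a differential ideal. The preprint \cite{Zu} treats degree $1$ in higher genus under the same hypotheses. In \cite{EH23} van Ekeren and Heluani introduce a Hodge filtration on the chiral complex and relate one graded piece of its homology, in each degree $n$, to $\HP_n(R_V)$. They determine the remaining piece in degree $1$ and deduce
\begin{equation}\label{eq:EH}
\dim\Hch_1(E,\CA_V)\le\dim\HP_1(R_V)
\end{equation}
when $V$ is classically free, that is, when $JR_V\cong\gr V$.
\end{nolabel}

\begin{nolabel}
Our first aim is to describe the whole first page, in all degrees and without classical freedom. We resolve $V$ by freely generated vertex algebras and form the Zhu Poisson algebra termwise. Let $\DHP_\bullet(V)$ be the Poisson homology of the result. Theorem \ref{thm:ss} gives a spectral sequence from $\DHP_\bullet(V)$ to chiral homology, so that
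\[
\dim\Hch_n(E,\CA_V)\le\dim\DHP_n(V)\qquad\text{for all }n.
\]
The inequality \eqref{eq:EH} is recovered in Corollary \ref{cor:deg1}.
\end{nolabel}

\begin{nolabel}
Our second and main aim is to show that these bounds are finite, without assuming anything about the relations or syzygies of $V$. Let $V$ be conformal, finitely strongly generated and quasi-lisse, with nonnegative integer weights and $V_0=\C\vac$. Theorem \ref{thm:main} says that \emph{if $\C^\times$ acts freely on $X_V$ away from the vertex, then $\Hch_n(E,\CA_V)$ is finite dimensional for every $n$.} The hypothesis concerns only the reduced variety $X_V$. It holds whenever $R_V/(V_1)$ is finite dimensional. In particular it holds for all quasi-lisse affine vertex algebras of noncritical level, admissible or not (the simple ones are classified in \cite{ADS}). Theorem \ref{thm:W} gives the same conclusion for all their Drinfeld-Sokolov reductions, where the action is usually not free.
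\end{nolabel}

\begin{nolabel}
The central step is Theorem \ref{thm:FP}, which says that the resolution needs only finitely many generators in each degree. If infinitely many were needed, we could build a weak $V$-module containing a vector that is killed by many modes but by no polynomial in $L_0$. The geometry of $X_V$ rules this out.

Several ingredients are borrowed. The chiral complex and its computation on constant functions come from \cite{EH23}. The $\CD$-module argument in Section \ref{sec:finite} adapts \cite{ES}. Lemma \ref{lem:L0} is modelled on the finiteness arguments for $C_2$-cofinite algebras in \cite{GN,Miy}. The use of simplicial resolutions follows Quillen \cite{Q}; for Poisson algebras of dg vertex algebras see \cite{CJL}.
\end{nolabel}

\begin{nolabel}
One would like finite dimensionality in all degrees for every quasi-lisse conformal vertex algebra. We neither prove nor disprove this. Freeness of the action is used only in Lemma \ref{lem:L0}, and Remark \ref{rem:limit} shows that this lemma can fail without it.
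\end{nolabel}

\section{Preliminaries on vertex algebras}\label{sec:prelim}

\begin{nolabel}
We work over $\C$ and use the notation of \cite{Kac}. The translation operator is $T$, the weight of a homogeneous vector $a$ is $\D(a)$, and $a_k=a_{(k+\D(a)-1)}$. Sections \ref{sec:prelim} and \ref{sec:derived} apply also to superalgebras, with the usual signs. This is needed only for Theorem \ref{thm:W}.
\end{nolabel}

\begin{defn}
A vertex algebra $V$, graded by $\frac1m\Z_{\ge0}$ for some integer $m\geq 1$, is \emph{connected} if $V_0=\C\vac$ and $T$ is injective on $V_+=\bigoplus_{\D>0}V_\D$.
\end{defn}

In this case $V_+$ is a free $\C[T]$-module. If $V$ is conformal the condition on $T$ is automatic, since a vector killed by $T$ is central and so is killed by $L_0$.

\begin{nolabel}\label{no:G}
Let $F^pV$ be the Li filtration \cite{Li}, so that $R_V=V/F^1V$. Following \cite{A12} we reindex it as an increasing filtration $G_gV_\D=F^{\lceil\D-g\rceil}V_\D$. This is preserved by $T$ and by graded morphisms, and it vanishes for $g<0$. We have $(G_g)_{(n)}G_h\subset G_{g+h}$ for all $n$, and $(G_g)_{(n)}G_h\subset G_{g+h-1}$ for $n\ge0$. Both filtrations have the same associated graded algebra $\gr V$.

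We write $\m\subset R_V$ for the ideal of elements of positive weight. The corresponding point of $X_V$ is the \emph{vertex}. When the weights are integers, the grading defines an action of $\C^\times$ on $X_V$.
\end{nolabel}

\begin{nolabel}
We say that $V$ is \emph{freely generated} by a graded subspace $W\subset V_+$ if the ordered monomials $w^1_{(-j_1-1)}\cdots w^k_{(-j_k-1)}\vac$, with $j_i\geq 0$ and the $w^i$ taken from a homogeneous basis of $W$, form a basis of $V$. Then $R_V\cong\Sym W$ and $\gr V\cong JR_V$.
\end{nolabel}

\begin{nolabel}
We need a second filtration, which counts both factors and derivatives. Let $V$ be connected and put $\kappa=3m$. For $a\in V_+$ give the mode $a_{(n)}$ the degree $1-\kappa(n+1)$. Let $\Phi^rV$ be the span of the vectors
\begin{equation}\label{eq:monom}
a^1_{(n_1)}\cdots a^k_{(n_k)}\vac,\qquad a^i\in V_+,\quad n_i\in\Z,
\end{equation}
of total degree at least $r$. This filtration is preserved by graded morphisms. Put $N(V)=\Phi^1V/\Phi^2V$.
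\end{nolabel}

\begin{lem}\label{lem:Phi}
Let $V$ be connected.
\begin{enumerate}
\item $\Phi^0V=V$, $\Phi^1V=V_+$, and $\Phi^rV_\D=0$ for $r>\kappa\D$.
\item $(\Phi^rV)_{(n)}\Phi^sV\subset\Phi^{r+s-\kappa(n+1)}V$.
\item If $V$ is freely generated, then $N(V)=\m/\m^2$ and there is a natural isomorphism
\[
\gr_\Phi V\cong\Sym\Big(\bigoplus_{j\ge0}T^jN(V)\Big),
\]
where $T^jN(V)$ is a copy of $N(V)$ placed in degree $1+\kappa j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W\subset V_+$ be a graded subspace which strongly generates $V$, and define $\Phi_W$ by requiring $a^i\in W$ in \eqref{eq:monom}. The degree of a mode is at most $\kappa$ times the weight that it adds. Together with strong generation this proves a) for $\Phi_W$. Statement b) for $\Phi_W$ follows by induction on the length of a monomial, using
\[
(w_{(l)}a)_{(n)}=\sum_{j\ge0}(-1)^j\binom lj\big(w_{(l-j)}a_{(n+j)}-(-1)^la_{(l+n-j)}w_{(j)}\big).
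\]
Since $V_+=\Phi_W^1$, b) shows that $\Phi_W=\Phi$.

By the commutator formula and b), the operator $[a_{(l)},b_{(n)}]$ raises the filtration by at least $-\kappa(l+n+1)$. This exceeds the sum of the degrees of the two modes by $\kappa-2>0$. So modes commute in $\gr_\Phi V$, and by a) the space $\Phi^rV$ is spanned by the ordered monomials in negative modes of $W$ of degree at least $r$. If $W$ generates freely, these monomials are linearly independent, and c) follows.
\end{proof}

\section{The derived Zhu Poisson algebra}\label{sec:derived}

\begin{nolabel}\label{no:res}
Let $V$ be connected. Let $U(V)$ be the enveloping vertex algebra of the Lie conformal algebra underlying $V$, with the two vacuum vectors identified. By the PBW theorem \cite{Kac} it is freely generated by a complement of $TV_+$ in $V_+$, and it is again connected. There is a canonical morphism of vertex algebras $U(V)\to V$. It has a section $\iota:V\to U(V)$, which is a morphism of Lie conformal algebras preserving weights and the vacuum.

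Thus $U$ is a comonad, and we obtain an augmented simplicial vertex algebra
\[
P_\bullet\to V,\qquad P_s=U^{s+1}(V).
\]
The maps $\iota$ provide an extra degeneracy, so this is a homotopy equivalence of simplicial graded $\C[T]$-modules. The degeneracies make $P_\bullet$ a simplicial $P_0$-algebra.

If $V$ has finite dimensional weight spaces, so does each $P_s$. If $V$ has a conformal vector $\omega$, then $\iota^{s+1}(\omega)$ is a conformal vector of $P_s$, and the simplicial maps preserve these vectors.
\end{nolabel}

\begin{nolabel}
For a Poisson algebra $R$, the Lichnerowicz complex is $\Om^\bullet_R=\bigwedge^\bullet_R\Om_R$ with the differential
\begin{align*}
\delta(b\,da^1\cdots da^n)={}&\sum_i(-1)^{n-i}\{a^i,b\}\,da^1\cdots\widehat{da^i}\cdots da^n\\
&+\sum_{i<j}(-1)^{n-i}\,b\,da^1\cdots\widehat{da^i}\cdots d\{a^i,a^j\}\cdots da^n.
\end{align*}
Its homology is $\HP_\bullet(R)$.
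\end{nolabel}

\begin{defn}
The \emph{derived Zhu Poisson algebra} of $V$ is the simplicial Poisson algebra $\CR_V=R_{P_\bullet}$. We write $\Om^i_\CR$ for its termwise module of $i$-forms, and set
\[
\DHP_n(V)=H_n\big(\Tot\Om^\bullet_\CR\big),\qquad N_j(V)=\pi_jN(P_\bullet).
\]
\end{defn}

\begin{nolabel}\label{no:madic}
We have $\pi_0\CR_V=R_V$ and $\pi_0\Om^i_\CR=\Om^i_{R_V}$, and $N_0(V)$ is the space $\m/\m^2$ of $R_V$. The $\m$-adic filtration of $\Om^i_\CR$ is finite in each weight, and its associated graded is $\Sym N(P_\bullet)\otimes\bigwedge^iN(P_\bullet)$. In characteristic zero, taking homotopy groups commutes with tensor, symmetric and exterior powers, understood in the graded sense. We use this freely.
\end{nolabel}

\begin{lem}\label{lem:free}
If $V$ is freely generated, then $\CR_V\to R_V$ is a weak equivalence.
\end{lem}

\begin{proof}
We show by induction on the weight $\D$ that $N(P_\bullet)\to N(V)$ is a weak equivalence. By Lemma \ref{lem:Phi}, the weight $\D$ part of $\gr^r_\Phi$ for $r\ge2$ involves $N$ only in weights less than $\D$. So $\Phi^2P_\bullet\to\Phi^2V$ is a weak equivalence in weight $\D$. The same holds for $\Phi^1$ by \S\ref{no:res}, and therefore for $N$. Now use the $\m$-adic filtration.
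\end{proof}

\begin{prop}\label{prop:low}
We have $\DHP_0(V)=\HP_0(R_V)$ and
\[
\dim\DHP_1(V)\le\dim\HP_1(R_V)+\dim\big(\pi_1\CR_V/\{R_V,\pi_1\CR_V\}\big).
\]
If $V$ is classically free then $\pi_1\CR_V=0$.
\end{prop}

\begin{proof}
The double complex has a first quadrant spectral sequence
\begin{equation}\label{eq:rows}
E^1_{i,j}=\pi_j\Om^i_\CR\ \Longrightarrow\ \DHP_{i+j}(V),\qquad d^1=\delta.
\end{equation}
Its bottom row is the Lichnerowicz complex of $R_V$. This gives the first two assertions.

For the last, consider the spectral sequence of the Li filtration of $P_\bullet$, which is finite in each weight. It starts from $\pi_\bullet(J\CR_V)$ and converges to $V$. In degree $0$ its first page is $JR_V$ and its limit is $\gr V$. If these agree, then all differentials leaving degree $1$ vanish. The part of Li degree $0$ of $\pi_1(J\CR_V)$ is $\pi_1\CR_V$, and it receives no differentials. So it survives to $\pi_1P_\bullet=0$.
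\end{proof}

\begin{lem}\label{lem:ft}
Let $V$ be connected and finitely strongly generated. The following are equivalent.
\begin{enumerate}
\item Each $N_j(V)$ is finite dimensional.
\item Each $\pi_j\Om^i_\CR$ is a finitely generated $R_V$-module.
\item Each $\pi_j\CR_V$ is a finitely generated $R_V$-module.
\end{enumerate}
\end{lem}

\begin{proof}
Assume a). By \S\ref{no:madic}, the associated graded of $\pi_j\Om^i_\CR$ is a subquotient of the degree $j$ part of $\Sym N_\bullet(V)\otimes\bigwedge^iN_\bullet(V)$. This part is finitely generated over the Noetherian ring $\Sym N_0(V)$. The filtration is finite in each weight, so b) follows. Clearly b) implies c).

Assume c). Construct a semi-free model of $\CR_V$ by adjoining variables degree by degree. By Noetherianity, finitely many suffice in each degree. Since $\CR_V$ is termwise polynomial, $N(P_\bullet)$ is the fibre of its cotangent complex at the vertex. This fibre can be computed from any semi-free model \cite{Q}, and a) follows.
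\end{proof}

When these conditions hold we say that $V$ is of \emph{finite type}.

\section{A reduced chiral homology complex}

\begin{nolabel}
We recall the complex $Q_\bullet$ of \cite[Section 4]{EH23}. Let $X=E\setminus\{0\}$, and let $\Gamma_n$ be the ring of regular functions on the configuration space of $n$ distinct ordered points of $X$. The space $Q_n(V)$ is obtained from $\Gamma_n\otimes V^{\otimes n}\otimes V$ by dividing by the images of the operators $\partial_{x_i}+T_i$, $1\le i\le n$, and taking coinvariants for the signed action of the symmetric group $\Sigma_n$. Chains are written $f\cdot a^1\cdots a^n\mid b$, and the $a^i$ are called the entries. The differential is
\[
d=\sum_{i<j}(-1)^{n-i}d^{(ij)}+\sum_i(-1)^{n-i}p^{(i)}.
\]
Here $d^{(ij)}$ removes $a^i$, replaces $a^j$ by $Y(a^i,x_i-x_j)a^j$ and takes the residue at $x_i=x_j$. Similarly $p^{(i)}$ removes $a^i$, replaces $b$ by $Y(a^i,x_i)b$ and takes the residue at $x_i=0$.
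\end{nolabel}

\begin{nolabel}
The complex $Q_\bullet$ is only known to compute chiral homology in degrees $0$ and $1$, so we modify it. The chains having an entry equal to $\vac$ span a subcomplex. Indeed, if $a^1=\vac$, then the terms of $d$ which remove this entry add up to the sum of all residues of $f\,dx_1$ on $E$, which is zero. Let $\Qb_\bullet(V)$ be the quotient complex.
\end{nolabel}

\begin{prop}\label{prop:BD}
If $V$ is connected, then $H_n(\Qb_\bullet(V))\cong\Hch_n(E,\CA_V)$ for all $n$.
\end{prop}

\begin{proof}
Chiral homology is unchanged by inserting the vacuum module at $0$ \cite[4.4.2]{BD}. By \cite[4.2.12, 4.2.19]{BD} it is then computed by the analogue of $Q_\bullet$ with entries in $\CA_V\otimes\mathcal P$, where $\mathcal P\to\mathcal O_E$ is a $\CD$-flat resolution by a commutative dg algebra. No Dolbeault resolution is needed, because the configuration spaces of $X$ are affine. The augmentation of $\mathcal P$ maps this complex to $\Qb_\bullet(V)$.

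Filter both complexes by the number $n$ of entries lying in $V_+$. In the associated graded, the only residues that remain are those removing a vacuum entry. The $n$th graded piece of the source is therefore obtained by tensoring $V_+^{\otimes n}\otimes V$ with the chiral complex of the unit chiral algebra, taken with coefficients at the points $0,x_1,\dots,x_n$, and passing to coinvariants. The latter complex has homology $\C$ for every configuration \cite[4.3.3, 4.4.2]{BD}. As a locally constant family it is thus a resolution of $\Gamma_n$. Since $V_+$ is free over $\C[T]$, the graded piece is a resolution of $\Qb_n(V)$.
\end{proof}

\begin{prop}\label{prop:HKR}
Let $R=\Sym W$ be a positively graded polynomial algebra, and view $JR$ as a commutative vertex algebra. The formula
\[
b\,da^1\cdots da^n\mapsto[\,1\cdot a^1\cdots a^n\mid b\,],\qquad a^i,b\in R,
\]
defines an isomorphism $\Om^n_R\to H_n(\Qb_\bullet(JR))$, natural in $R$.
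\end{prop}

\begin{proof}
These chains are cycles, because the fields of $JR$ have no poles. Let $\zeta$ be the Weierstrass function and $f=\zeta(x_1-x_2)-\zeta(x_1)+\zeta(x_2)$. As in \cite[Section 8]{EH23}, the boundary of $f\cdot a^1\cdots a^{n+1}\mid b$ is the Leibniz relation for $d(a^1a^2)$. So the map is well defined, and it is clearly natural.

Filter $\Qb_\bullet(JR)$ by the total polynomial degree $k$ of the entries. The $d^{(ij)}$ preserve $k$ and the $p^{(i)}$ lower it. The $k$th graded piece is $(K_\bullet\otimes W^{\otimes k})_{\Sigma_k}\otimes JR$, where $K_n$ is the sum, over the partitions of $\{1,\dots,k\}$ into $n$ blocks $B$, of the spaces
\[
\Gamma_n\otimes\C[T_1,\dots,T_k]\Big/\sum_B\operatorname{Im}\Big(\partial_{x_B}+\sum_{i\in B}T_i\Big).
\]
This summand is the local cohomology of the canonical sheaf of $X^k$ along the corresponding diagonal stratum, and $K_\bullet$ is the Cousin resolution (compare \cite[3.1.5]{BD}). Its only homology is $\Gamma_1^{\otimes k}$, in degree $k$.

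Consequently $\Qb_\bullet(JR)$ is quasi-isomorphic to its subcomplex $\bigwedge^\bullet(\Gamma_1\otimes W)\otimes JR$. This is the Koszul complex of the map
\[
\Gamma_1\otimes W\to JR,\qquad f\otimes w\mapsto\res_{x=0}f(x)e^{xT}w.
\]
The space $\Gamma_1$ has basis $1,\wp,\wp',\dots$. The element $1\otimes w$ is sent to $0$, and $\wp^{(l)}\otimes w$ to a nonzero multiple of $T^{l+1}w$. The homology is therefore $\bigwedge^\bullet W\otimes R=\Om^\bullet_R$.
\end{proof}

\section{Filtration on the chiral complex and Poisson homology}

\begin{nolabel}\label{no:E1}
Let $P$ be connected and freely generated. Filter $\Qb_\bullet(P)$ by the total $G$-degree of the vectors $a^i$ and $b$, with functions in degree $0$. The complex splits according to total weight modulo $\Z$, and on each summand the filtration has integer steps.

Since $\gr P_+$ is free over $\C[T]$, we have $\gr^G\Qb_\bullet(P)=\Qb_\bullet(JR_P)$. By Proposition \ref{prop:HKR} the first page of the spectral sequence of $G$ is $\Om^\bullet_{R_P}$, graded by total weight. For $a^i,b\in P$ we have
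\begin{align*}
d(1\cdot a^1\cdots a^n\mid b)={}&\sum_i(-1)^{n-i}\,1\cdot a^1\cdots\widehat{a^i}\cdots a^n\mid a^i_{(0)}b\\
&+\sum_{i<j}(-1)^{n-i}\,1\cdot a^1\cdots\widehat{a^i}\cdots(a^i_{(0)}a^j)\cdots a^n\mid b.
\end{align*}
So the differential on the first page is $\delta$.
\end{nolabel}

\begin{nolabel}
We now shift the filtration so that $\delta$ appears in the associated graded complex itself. Put
\[
D_p\Qb_n(P)=\{x\in G_{p+n}\Qb_n(P)\mid dx\in G_{p+n-1}\Qb_{n-1}(P)\}.
\]
This is Deligne's d\'ecalage of $G$. Like the Hodge filtration of \cite{EH23}, it gives the constant function in $\Gamma_n$ the degree $-n$. The projection from $\gr^D$ to the first page for $G$ is a quasi-isomorphism \cite[1.3.3, 1.3.4]{De}. Thus we have a quasi-isomorphism
\begin{equation}\label{eq:dec}
\gr^D\Qb_\bullet(P)\to(\Om^\bullet_{R_P},\delta),
\end{equation}
natural for all graded morphisms between freely generated vertex algebras.
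\end{nolabel}

\begin{thm}\label{thm:ss}
Let $V$ be a connected vertex algebra and $E$ a smooth elliptic curve. There is a convergent spectral sequence with first page $\DHP_\bullet(V)$ and abutment $\Hch_\bullet(E,\CA_V)$. In particular, for all $n$,
\[
\dim\Hch_n(E,\CA_V)\le\dim\DHP_n(V).
\]
\end{thm}

\begin{proof}
The vector space $\Qb_n(V)$ depends only on the graded $\C[T]$-module $V$. By \S\ref{no:res}, the augmentation $\Tot\Qb_\bullet(P_\bullet)\to\Qb_\bullet(V)$ is therefore a quasi-isomorphism. Give the source the filtration $D$. It is exhaustive, and in total degree $n$ it vanishes for $p<-n$, so its spectral sequence converges. By \eqref{eq:dec} the first page is $\DHP_\bullet(V)$. Proposition \ref{prop:BD} identifies the abutment.
\end{proof}

Proposition \ref{prop:low} now gives the following.

\begin{cor}\label{cor:deg1}
For every connected $V$,
\[
\dim\Hch_1(E,\CA_V)\le\dim\HP_1(R_V)+\dim\big(\pi_1\CR_V/\{R_V,\pi_1\CR_V\}\big).
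\]
The last term vanishes if $V$ is classically free.
\end{cor}

\section{Finiteness of resolutions}

\begin{nolabel}\label{no:hyp}
In this section $V$ is conformal, finitely strongly generated and quasi-lisse, with weights in $\Z_{\ge0}$ and $V_0=\C\vac$. We take $m=1$, so $\kappa=3$. We assume that $\C^\times$ acts freely on the complex points of $X_V$ other than the vertex. We fix homogeneous strong generators $a^1,\dots,a^e\in V_+$, of weights $\D_1,\dots,\D_e$.
\end{nolabel}

\begin{lem}\label{lem:zhu}
The class of $\omega$ in Zhu's algebra $\zhu(V)$ satisfies a nonzero polynomial equation.
\end{lem}

\begin{proof}
This class is central \cite{Zhu}, so it suffices to show that the centre of $\zhu(V)$ is finite dimensional. The algebra $\gr\zhu(V)$ is a Poisson quotient of $R_V$ \cite{ALY}, and symbols of central elements are Poisson central. So it suffices to prove that, for a finitely generated Poisson $R_V$-module $M$, the space $M^{\mathrm{inv}}=\{v\in M\mid\{R_V,v\}=0\}$ is finite dimensional.

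In characteristic zero the associated primes of $M$ are Poisson ideals. The elements killed by a maximal associated prime $\p$ form a nonzero Poisson submodule, which is torsion free over $R_V/\p$. By Noetherian induction we may therefore assume that $M$ is torsion free over $R_V/\p$.

The variety of $\p$ has a dense symplectic leaf, so the Poisson centre of its function field $K$ is $\C$. Take a shortest $K$-linear relation among vectors of $M^{\mathrm{inv}}$, normalised so that one coefficient is $1$. Applying Hamiltonian vector fields shows that all its coefficients lie in $\C$. Hence $\dim M^{\mathrm{inv}}$ is at most the rank of $M$.
\end{proof}

\begin{lem}\label{lem:L0}
Let $M$ be a weak $V$-module. Suppose that $v\in M$ satisfies $a_kv=0$ for all homogeneous $a\in V_+$ and all $k\ge\D(a)$. Then $v$ is killed by a nonzero polynomial in $L_0$.
\end{lem}

\begin{proof}
Let $M_k\subset M$ be the span of the vectors $b^1_{k_1}\cdots b^s_{k_s}v$ with $b^i\in V$ homogeneous and $\sum k_i=k$. We first show that $M_k=0$ for large $k$.

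Filter the external direct sum $\bigoplus_kM_k$ by $\sum\D(b^i)$, and let $S=\bigoplus_kS_k$ be the associated graded. A mode $b_k$ induces an operator $\bar b_k$ on $S$ of filtration degree $\D(b)$. By the commutator formula these operators commute. The module $S$ is generated by the class of $v$, so we may identify it with the commutative ring that they generate. For $b\in V_+$ and $k\ge\D(b)$ we have $\bar b_k=0$. Moreover
\[
\overline{(Tb)}_k=0,\qquad\overline{(b_{(-1)}c)}_k=\sum_l\bar b_l\,\bar c_{k-l}.
\]
Therefore $b\mapsto b(t)=\sum_k\bar b_k\,t^{\D(b)-k}$ is a ring homomorphism $R_V\to S[[t]]$ taking $\m$ into $tS[[t]]$. The ring $S$ is generated by the $\bar a^i_k$.

Let $S\to K$ be a homomorphism to a field under which the $a^i(t)$ do not all vanish. Put
\[
\nu=\min_i\ \operatorname{ord}_t\big(a^i(t)\big)/\D_i>0,
\]
the orders being computed in $K[[t]]$. Let $c_i\in K$ be the coefficient of $t^{\nu\D_i}$ in $a^i(t)$, taken to be $0$ if $\nu\D_i\notin\Z$. The relations of $R_V$ are homogeneous, so $(c_i)$ is a $K$-point of $X_V$. It is not the vertex, and it is fixed by $\exp(2\pi\sqrt{-1}\,\nu)$. By freeness and the Nullstellensatz, $\nu$ is an integer, so $\nu\ge1$. This means that $\bar a^i_k$ maps to $0$ for $k>0$.

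The elements $\bar a^i_k$ with $0<k<\D_i$ thus lie in every prime ideal, and so are nilpotent. They are finite in number, and they are the only nonzero generators with $k>0$. Hence there is $k_0\ge 0$ such that $S_k=0$, and so $M_k=0$, for $k>k_0$.

Let $q$ be the polynomial of Lemma \ref{lem:zhu}. The vectors of $M$ killed by all $b_l$ with $l>0$ form a $\zhu(V)$-module \cite{Zhu}, so they are killed by $q(L_0)$. We construct nonzero polynomials $q_k$ with $q_k(L_0)M_k=0$ by descending induction on $k\le k_0$. Put
\[
f(x)=\prod_{l=1}^{k_0-k}q_{k+l}(x-l).
\]
For $u\in M_k$ and $l>0$ we have $b_lf(L_0)u=f(L_0+l)b_lu=0$. So we may take $q_k=qf$. Since $v\in M_0$, the lemma follows.
\end{proof}

\begin{nolabel}\label{no:dual}
We shall apply the lemma to a module built from the resolution $P_\bullet$. Let $P_s^\vee$ be the space of linear functionals on $P_s$ which vanish on $\Phi^rP_s$ for some $r$. These need not be supported in finitely many weights. For homogeneous $a\in P_0$, let $a_k$ act on $P_s^\vee$ as the transpose of
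\begin{equation}\label{eq:contra}
(-1)^{\D(a)}\sum_{i\ge0}\frac1{i!}(L_1^ia)_{-k}.
\end{equation}
By Lemma \ref{lem:Phi} b) these operators preserve $P_s^\vee$, and any given functional is killed by $a_k$ for $k\gg0$. So the sums in the Borcherds identity are finite on $P_s^\vee$. The identity holds in each weight component, where it is the identity for the contragredient module \cite[Theorem 5.2.1]{FHL}.

Thus $P_\bullet^\vee$ is a complex of weak $P_0$-modules, on which $L_0$ acts as the transpose of the grading operator. Its cohomology is
\[
\CH^n=\varinjlim_r\ \pi_n(P_\bullet/\Phi^r)^*.
\]
\end{nolabel}

\begin{lem}\label{lem:module}
The action of $P_0$ on $\CH^n$ factors through $V$.
\end{lem}

\begin{proof}
The kernel of $P_0\to V$ consists of the differences $d_0\rho-d_1\rho$ of the two faces of elements $\rho\in P_1$. It is stable under $L_1$. View $\rho$ as a map from the standard $1$-simplex to $P_\bullet$. The $j$th product is a bilinear simplicial map, so $\rho$ gives a simplicial homotopy between the endomorphisms $(d_0\rho)_{(j)}$ and $(d_1\rho)_{(j)}$ of $P_\bullet$. By Lemma \ref{lem:Phi} b) the components of this homotopy take $\Phi^r$ into $\Phi^{r-\kappa(j+1)}$. Hence it induces a homotopy on $P^\vee_\bullet$.
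\end{proof}

\begin{thm}\label{thm:FP}
Under the hypotheses of \S\ref{no:hyp}, $V$ is of finite type.
\end{thm}

\begin{proof}
The space $N_0(V)$ is finite dimensional. Let $n\ge1$ and assume that $N_j(V)$ is finite dimensional for $j<n$.

By Lemma \ref{lem:Phi} c), each $\gr^r_\Phi P_\bullet$ is a finite direct sum of summands of tensor powers of $N(P_\bullet)$. Its homotopy in degree $n-1$ involves only the $N_j(V)$ with $j<n$. Hence $\pi_{n-1}(\Phi^2/\Phi^r)$ is finite dimensional for every $r\geq 2$. By the long exact sequence, the graded map
\begin{equation}\label{eq:onto}
\pi_n(P_\bullet/\Phi^r)\to\pi_n(P_\bullet/\Phi^2)=N_n(V)
\end{equation}
has finite dimensional cokernel. So, for each $r$, it is surjective in all sufficiently large weights.

Suppose that $N_n(V)$ is infinite dimensional. Its weight spaces are finite dimensional, so there is a functional $\lambda$ on $N_n(V)$ which is nonzero on infinitely many of them. Let $v$ be the image of $\lambda$ in $\CH^n$. By Lemma \ref{lem:module}, $\CH^n$ is a weak $V$-module.

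Let $a\in P_0$ have positive weight and let $k\ge\D(a)$. Then \eqref{eq:contra} is a sum of modes $b_{(j)}$ with $b$ of positive weight and $j\le-1$. Such modes take $\Phi^1$ into $\Phi^2$. The remaining summand $\C\vac$ of $P_\bullet$ has no homotopy in degree $n$. Therefore $a_kv=0$.

By Lemma \ref{lem:L0} there is a nonzero polynomial $f$ with $f(L_0)v=0$. This says that, for some $r$, the functional $\lambda\circ f(L_0)$ vanishes on the image of \eqref{eq:onto}. But for infinitely many weights $\D$ the map \eqref{eq:onto} is onto, $f(\D)\ne0$, and $\lambda$ is nonzero on $N_n(V)_\D$. This contradiction completes the induction.
\end{proof}

\section{Finiteness results}\label{sec:finite}

\begin{prop}\label{prop:hol}
Let $V$ be connected, finitely strongly generated, quasi-lisse and of finite type. Then $\DHP_n(V)$ is finite dimensional for all $n$.
\end{prop}

\begin{proof}
By \eqref{eq:rows} it suffices to show that, for fixed $j$, the complex $M_\bullet=(\pi_j\Om^\bullet_\CR,\delta)$ has finite dimensional homology in each degree. Choose $x_1,\dots,x_e\in R_{P_0}$ whose images generate $R_V$. This embeds $X_V$ in $\C^e$. Each $M_i$ is a finitely generated module over $\mathcal O=\C[x_1,\dots,x_e]$, supported on $X_V$.

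On $\Om^\bullet_\CR$ put $\iota_k=[\delta,x_k]$, which is contraction with a Hamiltonian vector field, and let $\epsilon_l$ be right exterior multiplication by $dx_l$. Both operators are $\mathcal O$-linear and commute with the simplicial maps, and
\[
\iota_k\epsilon_l+\epsilon_l\iota_k=\{x_l,x_k\}.
\]
In particular $\delta$ is a differential operator of order at most one on $M_\bullet$. Let $\CD$ be the Weyl algebra of $\C^e$. By the correspondence between differential operators and morphisms of induced modules \cite{Sa}, we obtain a complex $M_\bullet\otimes_{\mathcal O}\CD$ of coherent right $\CD$-modules, with
\[
(M_\bullet\otimes_{\mathcal O}\CD)\otimes^L_\CD\mathcal O\simeq M_\bullet.
\]

Give $M_i\otimes_{\mathcal O}\CD$ the order filtration shifted by $i$, so that the differential is filtered. The associated graded complex is $M_\bullet[\xi_1,\dots,\xi_e]$, with differential $\pm\sum_k\iota_k\xi_k$. The operator $\epsilon_l$ is a homotopy showing that $\sum_k\{x_l,x_k\}\xi_k$ acts by zero on its homology. Hence the characteristic variety of each homology module of $M_\bullet\otimes_{\mathcal O}\CD$ is contained in
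\[
\Big\{(x,\xi)\ \Big|\ x\in X_V,\ \sum_k\{x_l,x_k\}(x)\,\xi_k=0\text{ for all }l\Big\}.
\]
This is the union of the conormal bundles of the finitely many symplectic leaves, so it has dimension $e$. The homology modules are therefore holonomic. By Bernstein's theorem, a holonomic module has finite dimensional de Rham homology \cite[Section 3.2]{HTT}. The complex is bounded below, so the claim follows.
\end{proof}

Combining Theorems \ref{thm:ss} and \ref{thm:FP} with Proposition \ref{prop:hol}, we obtain the main result.

\begin{thm}\label{thm:main}
Let $V$ be a finitely strongly generated quasi-lisse conformal vertex algebra, with weights in $\Z_{\ge0}$ and $V_0=\C\vac$. Suppose that $\C^\times$ acts freely on $X_V$ away from the vertex. Then for every smooth elliptic curve $E$ and every $n\ge0$,
\[
\dim\Hch_n(E,\CA_V)\le\dim\DHP_n(V)<\infty.
\]
\end{thm}

\begin{nolabel}
If $R_V/(V_1)$ is finite dimensional, then at every point of $X_V$ other than the vertex some function of weight $1$ is nonzero, and the action is free. This applies to every quasi-lisse quotient $L$ of a universal affine vertex algebra $V^k(\g)$, with $\g$ simple and $k\ne-h^\vee$. We now pass from $L$ to $W$-algebras.
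\end{nolabel}

\begin{nolabel}\label{no:DS}
Let $f\in\g$ be nilpotent, with Dynkin grading $\g=\bigoplus_{j\in\frac12\Z}\g_j$ and Slodowy slice $\CS_f$. The Drinfeld-Sokolov complex \cite{KRW} is the dg vertex superalgebra $C(L)=L\otimes\Lambda$. Here $\Lambda$ is freely generated by ghosts $\varphi_\alpha,\varphi^\alpha$, indexed by a basis $u_\alpha$ of $\g_{>0}$, and by neutral fields $\psi_\alpha$ indexed by a basis of $\g_{1/2}$. The differential is the $(0)$-mode of a sum of terms of the forms
\[
u_\alpha\varphi^\alpha,\qquad\varphi_\gamma\varphi^\alpha\varphi^\beta,\qquad\varphi^\alpha\psi_\alpha,\qquad(f|u_\alpha)\varphi^\alpha.
\]
We use two known facts.

First, by \cite{A15}, $C(L)$ has cohomology only in degree $0$. This cohomology $H_f(L)$ is a quotient of the universal $W$-algebra $\CW^k(\g,f)$, and its associated variety is $X_L\cap\CS_f$. So if $H_f(L)$ is nonzero, it is connected, finitely strongly generated and quasi-lisse.

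Second, let $M$ be a finitely generated Poisson $\C[\g^*]$-module on which $\g$ acts locally finitely. Then the classical complex $M\otimes R_\Lambda$ has cohomology only in degree $0$, equal to $M\otimes_{\C[\g^*]}\C[\CS_f]$. See \cite{GG,Gi,A15}.
\end{nolabel}

\begin{thm}\label{thm:W}
Let $L$ be a quasi-lisse quotient of $V^k(\g)$, where $\g$ is simple and $k\ne-h^\vee$. Let $f\in\g$ be nilpotent and $\CW=H_f(L)$. Then $\Hch_n(E,\CA_\CW)$ is finite dimensional for every smooth elliptic curve $E$ and every $n\ge0$.
\end{thm}

\begin{proof}
We may assume $\CW\ne0$. By Theorem \ref{thm:ss} and Proposition \ref{prop:hol} it suffices to show that $\CW$ is of finite type. We do this by comparing $\CR_\CW$ with $\CR_L$.

The definition of $\CR_C$ makes sense for any dg vertex superalgebra $C$ such that $\bar C=C/\C\vac$ is torsion free over $\C[T]$. By the PBW theorem, $U(C)$ and $R_{U(C)}$ have natural exhaustive increasing filtrations, with associated graded algebras $\Sym\bar C$ and $\Sym(\bar C/T\bar C)$ respectively. So $U(C)$ satisfies the same torsion condition, and both functors preserve quasi-isomorphisms of dg objects and weak equivalences of simplicial objects. The same is then true of $C\mapsto\Tot\CR_C$. The truncation $\tau_{\le0}C(L)$ is a dg vertex subalgebra which maps quasi-isomorphically to both $\CW$ and $C(L)$. Hence $\pi_\bullet\CR_\CW$ is the homology of $\Tot\CR_{C(L)}$.

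Let $P_\bullet$ be the resolution of $L$. The maps $\iota$ lift the currents to $P_\bullet$, so we have a simplicial dg vertex superalgebra $C(P_\bullet)=P_\bullet\otimes\Lambda$. Consider the maps
\begin{equation}\label{eq:zigzag}
\Tot\CR_{C(L)}\longleftarrow\Tot\CR_{C(P_\bullet)}\longrightarrow\Tot R_{C(P_\bullet)}=\Tot(\CR_L\otimes R_\Lambda).
\end{equation}
We claim that both are quasi-isomorphisms. Choose a small rational $\varepsilon>0$ and regrade as follows. The currents in $\g_j$ have weight $1-\varepsilon j$. For $u_\alpha\in\g_j$, the ghosts $\varphi_\alpha$ and $\varphi^\alpha$ have weights $1-\varepsilon j$ and $\varepsilon j$. The neutral fields have weight $1/2$. Then $C(L)$ and all the $C(P_s)$ are connected, and the $C(P_s)$ are freely generated.

The differential does not raise this weight, and in each weight the ghost number is bounded. Filtering first by weight and then by ghost number, we may therefore discard the Drinfeld-Sokolov differential. The left map in \eqref{eq:zigzag} is then a quasi-isomorphism because $P_\bullet\otimes\Lambda\to L\otimes\Lambda$ is a weak equivalence. The right map is a quasi-isomorphism by Lemma \ref{lem:free}.

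By Theorem \ref{thm:FP} each $\pi_j\CR_L$ is finitely generated over $\C[\g^*]$. The action of $\g$ on it is locally finite, since its weight spaces are finite dimensional. The complex $R_\Lambda$ is bounded, so the second fact of \S\ref{no:DS} computes the homology of the right hand term of \eqref{eq:zigzag}. We obtain
\[
\pi_j\CR_\CW\cong\pi_j\CR_L\otimes_{\C[\g^*]}\C[\CS_f].
\]
All the maps used respect the commutative products, so this is an isomorphism of modules over $\pi_0\CR_\CW=R_\CW$. These modules are finitely generated, and $\CW$ is of finite type by Lemma \ref{lem:ft}.
\end{proof}

\begin{rem}\label{rem:limit}
The conclusion of Lemma \ref{lem:L0} can fail in the presence of nontrivial stabilisers. Give the fields of a $\beta\gamma$-system weight $1/2$ and charges $\pm1$, and let $V$ be the subalgebra of vectors whose charge is divisible by $4$. Let $M$ be the twisted Fock module generated from a vector $u$ by the creation operators $\beta_{-1/4-j}$ and $\gamma_{-3/4-j}$, $j\ge0$.

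The quantity ``weight minus one quarter of the charge'' attains its minimum on $M$ exactly on the span of the vectors $\beta_{-1/4}^ku$. It is strictly increased by every mode $a_{(j)}$ with $a\in V_+$ and $j\le-1$. Consider the functional equal to $1$ on each $\beta_{-1/4}^ku$ and to $0$ on all other monomials. Under \eqref{eq:contra} it generates a weak $V$-module and satisfies the hypothesis on $v$ in Lemma \ref{lem:L0}. Yet it is killed by no nonzero polynomial in $L_0$. To remove the freeness hypothesis from Theorem \ref{thm:main} by the present method, one would have to show that such vectors do not occur in the modules $\CH^n$ for $n\ge1$.
\end{rem}

\end{document}
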